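\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\PF}{\mathbb P_F}
\newcommand{\EF}{\mathbb E_F}
\newcommand{\pf}[1]{\medskip\noindent{\bf Proof of #1.}}
\newcommand{\hd}[1]{\medskip\noindent{\bf #1}}
\begin{document}

\begin{center}
{\bf SEQUENTIAL CONTROL WITH PRECEDENCE RELATIONS:\\
THE ATTAINABLE REGRET WITHOUT INFORMATION CONDITIONS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{0.5cm}
\centerline{\bf Abstract}
\vspace{0.3cm}

A machine processes jobs whose Markovian rewards depend on an unknown parameter. The jobs
come in groups, and a group that has been left cannot be entered again. Chan, Fuh and Hu
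studied the logarithmic regret of this problem when the groups are linearly ordered, the
first group identifies the parameter, and each group is informative about whether it should
be left. We remove all three conditions. We give a necessary and sufficient condition for
uniformly good strategies to exist, find the least regret constant at every parameter value,
and characterize the regret functions that a single strategy can attain. The answer is no
longer a linear program. Several alternatives, each harmless by itself, can together force
exploration, and the least constant can equal the vertex cover number of a graph. Moreover,
the least constants at different parameter values need not be attainable together. Every
attainable regret function is attained with a bounded number of switches.

\vspace{0.5cm}
\noindent{\it AMS subject classifications.} Primary 62L05; secondary 62L10, 90B36.

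\section{Introduction}

Consider a finite set of jobs, divided into groups that must be visited in a prescribed
order. In each of $N$ periods one job is processed. Its state then moves by one step of a
Markov chain, whose law depends on an unknown parameter $\theta$, and a reward is earned. The
regret $R_N(\theta)$ is the loss relative to processing the best job throughout.

Chan, Fuh and Hu (2007), henceforth CFH, gave a lower bound of the form $z(\theta)\log N$ for
the regret of uniformly good strategies, where $z(\theta)$ is the value of a linear program.
Their main theorem asserts that a strategy of estimation, experimentation and testing attains
it. Both results rest on their information condition A2. Its first half says that the first
group identifies $\theta$. Its second half says that a job which is optimal at one parameter
value distinguishes that value from all those whose optimal jobs come later. The first half
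fails as soon as a later job has a parameter of its own. The second fails when the law of the
present job does not determine whether a better one lies ahead.

In this paper we solve the problem without A2, and for arbitrary precedence relations.
\begin{itemize}
\item Uniformly good strategies exist if and only if the parameter space contains no finite
configuration of a kind that we call an {\it obstruction}. Otherwise the regret is linear.
\item The least regret constant $z^*(\theta)$ is the least cost of the observations needed to
break every obstruction before it is too late. It is enough to exclude one member of an
obstruction, so the program is not convex. Changes of measure to one alternative at a time can
give the bound $0$ when $z^*(\theta)$ is positive.
\item The function $z^*$ need not be attainable, because the sample sizes in a group must be
chosen before later groups are seen. We characterize the attainable functions by one linear
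inequality for each prior distribution.
\item The strategies switch at most three times as often as there are jobs, whatever $N$ is.
\end{itemize}
These statements are Theorems 1 and 2. We assume less about moments than CFH do and allow a
$\sigma$-compact parameter space. The only assumption we add is that the initial densities are
continuous in $\theta$.

Logarithmic regret bounds originate with Lai and Robbins (1985). Agrawal, Teneketzis and
Anantharam (1989) and Graves and Lai (1997) extended them to structured and Markovian models;
for later strategies see Combes, Magureanu and Proutiere (2017) and Wagenmaker and Foster
(2023). Boone and Maillard (2025) obtained a lower bound for communicating Markov decision
processes. In all of these models an action that has been dropped can be taken up again.
Irreversible allocation was introduced by Hu and Wei (1989) and extended to Markovian rewards
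by Fuh and Hu (2000), with one job per group. The work closest to ours is CFH and its
companion, Chan, Fuh and Hu (2006), which treats empty bad sets and obtains a switching cost of
$o(\log N)$, again under A2. Wang (2026) studies irreversible shortlists under the different
criterion of minimax simple regret.

We take from CFH the division of the work in a group into three stages. That a bounded number
of batches can give the Lai--Robbins constant was shown by Jin, Xu, Xiao and Gu (2021). The
description of a convex set of risks by its Bayes values is that of Wald (1950),
nonanticipative plans are familiar from stochastic programming, and $F_\sigma$ sets govern
pointwise consistency in the testing problems of Dembo and Peres (1994).

Section 2 sets up the model and defines obstructions. Section 3 gives the lower bound, and
Section 4 the strategies and the main theorem. Section 5 contains examples. Optimality is
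proved in Section 6, and the remaining proofs are in the Appendix.

\section{Preliminaries}

\subsection{The scheduling problem}

Let $\cA$ be a set of $U$ jobs. The {\it groups} are the nodes of a finite rooted tree, and
group $v$ offers a set $A_v\subset\cA$ of jobs. These sets are disjoint along any path from
the root, every job is offered somewhere, and a group without children offers at least one
job. The machine starts at the root. In each period it moves down any number of edges,
possibly none, and then processes a job of its current group. The model of CFH is the
{\it line} $1\to2\to\cdots\to I$. Any partial order on groups unfolds into such a tree, with
an empty root if necessary. So does the rule that jobs may be taken in any order but never
resumed.

We attach to each group $v$ one further child for each $a\in A_v$. This child is called an
{\it end}, and it stands for the decision to {\it commit} to job $a$ for the remaining time.
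A {\it vertex} is a group or an end. For a vertex $w$, let $A_{<w}$ be the set of jobs offered
by the groups strictly above $w$.

Job $a$ has a Markov chain $X_a=(X_{a0},X_{a1},\ldots)$ on a measurable space $D$. Its initial
density is $\nu_a(x;\theta)$, and its transition kernel $P_a^\theta$ has density
$p_a(x,y;\theta)$, both with respect to a $\sigma$-finite measure $Q$. The $t$th processing of
$a$ reveals $X_{at}$, and the first also reveals $X_{a0}$. The chains are independent of each
other and of a uniform variable $\xi$, used for randomization. We write
$\omega=(\xi,(X_a)_{a\in\cA})$ and denote its law by $P_\theta$. A {\it strategy} specifies,
for each horizon $N\ge2$, each move and job as a measurable function of $\xi$ and the past
observations. As CFH point out, dependence on $N$ cannot be avoided.

\subsection{The objective function}

Let $\mu_a(\theta)$ be the stationary mean reward of job $a$, and put
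$\Delta_a(\theta)=\max_{a'}\mu_{a'}(\theta)-\mu_a(\theta)$. Job $a$ is {\it optimal} if
$\Delta_a(\theta)=0$. Let $T_n(a)$ be the number of times $a$ is processed in the first $n$
periods. The regret and the {\it regret function} of a strategy are
\begin{equation}
R_N(\theta)=\sum_{a}\Delta_a(\theta)E_\theta T_N(a),\qquad
\rho(\theta)=\limsup_{N\to\infty}R_N(\theta)/\log N .
\end{equation}
The strategy is {\it uniformly good} if $R_N(\theta)=o(N^\alpha)$ for all $\alpha>0$ and all
$\theta$. A function $r:\Theta\to[0,\infty]$ is {\it attainable} if some uniformly good
strategy has $\rho\le r$ everywhere. Our aim is to find all attainable functions.

\subsection{The assumptions}

The parameter space $\Theta$ is a metric space and is the union of compact sets
$\Theta^{(1)}\subset\Theta^{(2)}\subset\cdots$. The following are assumed throughout, for
every job $a$.
\begin{itemize}
\item[C1.] $\mu_a(\theta)$, $\nu_a(x;\theta)$ and $p_a(x,y;\theta)$ are continuous in $\theta$.
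\item[C2.] For each $m$ there are a set $G$, a probability measure $\varphi$, a function
$V:D\to[1,\infty)$ and constants $\alpha,\bar b\in(0,1)$ and $b>0$ such that, for all $x$ and
all $\theta\in\Theta^{(m)}$,
\[
P_a^\theta(x,\cdot)\ge\alpha{\bf 1}_G(x)\varphi(\cdot),\qquad
P_a^\theta V(x)\le(1-\bar b)V(x)+b{\bf 1}_G(x).
\]
Moreover $\int V\nu_a(\cdot\,;\theta)\,dQ$ is bounded on $\Theta^{(m)}$.
\end{itemize}
By C2 the chain has a unique stationary law. Let $\Pi_a^\theta$ be the stationary law of a
pair of consecutive states, and define the information number
\[
I_a(\theta,\lambda)=\int\log\frac{p_a(x,y;\theta)}{p_a(x,y;\lambda)}\,\Pi_a^\theta(dx,dy).
\]
\begin{itemize}
\item[C3.] For all $\theta$ and $\lambda$, the two initial laws are mutually absolutely
continuous, so are $P_a^\theta(x,\cdot)$ and $P_a^\lambda(x,\cdot)$ for every $x$, and
$I_a(\theta,\lambda)<\infty$.
\end{itemize}
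Apart from the continuity of $\nu_a$, these follow from the standing assumptions of CFH and
their conditions A1 and A3--A5. Independent normal rewards with unit variance and means
continuous in $\theta$ satisfy them with $G=D$ and $V=1$.

Let $L_{an}(\theta,\lambda)$ be the log likelihood ratio of $\theta$ to $\lambda$ based on
$X_{a0},\ldots,X_{an}$. The next lemma collects what we need about the chains. It is proved in
the Appendix.

\begin{lemma}\label{chain}
Fix a job $a$ and a compact set $K\subset\Theta^{(m)}$.

{\rm(a)} $\Pi_a^\theta$ is continuous on $K$ in total variation. If $h$ is
$\Pi_a^\theta$-integrable, then $\bar h_n=n^{-1}\sum_{t=1}^nh(X_{a,t-1},X_{at})$ tends to
$\Pi_a^\theta h$ almost surely under $P_\theta$. If $h$ is bounded and $\varepsilon>0$, then
$\sup_{\theta\in K}P_\theta\{|\bar h_n-\Pi_a^\theta h|>\varepsilon\}$ tends to $0$
exponentially fast.

{\rm(b)} $I_a(\theta,\lambda)=0$ if and only if $\Pi_a^\theta=\Pi_a^\lambda$. In that case
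$\sup_n|L_{an}(\theta,\lambda)|<\infty$ almost surely under $P_\theta$, and the laws of $X_a$
under $\theta$ and $\lambda$ are mutually absolutely continuous.

{\rm(c)} Let $\theta,\lambda\in K$ and $\varepsilon>0$. There are a neighborhood $W$ of
$\lambda$ in $K$ and a bounded function $h$ such that
$\Pi_a^\theta h>I_a(\theta,\lambda)-\varepsilon$ and
\begin{equation}\label{evalue}
\int e^{h(x,y)}P_a^{\lambda'}(x,dy)\le1\qquad\mbox{for all }x\in D,\ \lambda'\in W.
\end{equation}
Furthermore $I_a$ is lower semicontinuous on $K\times K$.
\end{lemma}

Call a function $r$ {\it regular} if $\{r<q\}$ is a countable union of closed sets for every
real $q$. Upper and lower semicontinuous functions are regular, and so is every function on a
countable $\Theta$. {\it Every regret function is regular.} Indeed $R_N$ is continuous, by C1
and Scheff\'e's lemma, and
$\{\rho<q\}=\bigcup_{k,n}\bigcap_{N\ge n}\{R_N/\log N\le q-1/k\}$.

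\subsection{Obstructions}

Write $\theta\approx_a\lambda$ if $I_a(\theta,\lambda)=0$, and $\theta\approx_v\lambda$ if
this holds for all $a\in A_v$. These are equivalence relations by Lemma \ref{chain}(b).

An {\it obstruction at a vertex $w$} is a family $(\lambda_e)$ of parameter values, not
necessarily distinct, indexed by the ends $e$ at or below $w$, such that
\begin{itemize}
\item[(i)] the job of $e$ is not optimal under $\lambda_e$;
\item[(ii)] $\lambda_e\approx_v\lambda_{e'}$ whenever $e$ and $e'$ both lie below a group $v$
that is at or below $w$.
\end{itemize}
A set $S\subset\Theta$ is {\it viable at $w$} if it contains no obstruction at $w$. Subsets of
viable sets are viable. An obstruction at a group $v$ consists of one obstruction at each
child of $v$, all within one $\approx_v$ class. Hence viability obeys a recursion:
\begin{quote}
$S$ is viable at an end if and only if the job of that end is optimal throughout $S$. It is
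viable at a group $v$ if and only if each $\approx_v$ class of $S$ is viable at some child of
$v$.
\end{quote}
Informally, a decision maker who arrives at $w$ knowing only that $\theta\in S$ can still find
an optimal job exactly when $S$ is viable there.

\hd{Example 1: The line without ties.} Suppose that the groups form a line and that no
parameter value has optimal jobs in two different groups. Let $\Theta_i$ be the set where the
optimal jobs lie in group $i$. Then $S$ is viable at group $k$ if and only if
\begin{itemize}
\item[(a)] $S$ does not meet $\Theta_i$ for any $i<k$, and
\item[(b)] $S$ contains no pair $\lambda\in\Theta_i$, $\lambda'\in\Theta_{i'}$ with
$k\le i<i'$ and $\lambda\approx_v\lambda'$ for $v=k,\ldots,i$.
\end{itemize}
This follows from the recursion by backward induction on $k$. The members of a $\approx_k$
class have the same means in group $k$, so they share an optimal job there exactly when they
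all lie in $\Theta_k$. The second half of A2 rules out the pairs in (b).

\section{A lower bound for the regret}

A {\it schedule} is a pair $s=(e,z)$, where $e$ is an end and $z\in[0,\infty]^{A_{<e}}$. It
describes going down to $e$ and taking $z_a\log N$ observations from job $a$ on the way. With
the convention $0\cdot\infty=0$, its cost is
\[
c(\theta,s)=\sum_{a\in A_{<e}}\Delta_a(\theta)z_a .
\]
The schedules form a compact metrizable space $\Sigma$, a finite disjoint union of cubes. We
say that $s$ {\it passes through} the vertices on the path from the root to $e$, both
included. It is {\it feasible for $\theta$} if, for each such vertex $w$,
\begin{equation}\label{feasible}
S_w(\theta,z)=\Big\{\lambda\in\Theta:\sum_{a\in A_{<w}}z_aI_a(\theta,\lambda)<1\Big\}
\quad\mbox{is viable at }w.
\end{equation}
Equivalently, $\max_{e'}\sum_{a\in A_{<w}}z_aI_a(\theta,\lambda_{e'})\ge1$ for every
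obstruction $(\lambda_{e'})$ at $w$. Increasing $z$ preserves feasibility. With
$\inf\emptyset=\infty$, put
\begin{equation}\label{zstar}
z^*(\theta)=\inf\{c(\theta,s):s\mbox{ is feasible for }\theta\}.
\end{equation}

A strategy cannot in general choose the best schedule, since it learns about a group only on
entering it. Let $s|_w=(z_a)_{a\in A_{<w}}$ if $s$ passes through $w$, and let $s|_w$ be an
isolated symbol $\partial$ otherwise. Let $\cG_w$ be the $\sigma$-field generated by $\xi$ and
the whole paths $X_a$, $a\in A_{<w}$. A {\it plan} is a random schedule $s(\omega)$ such that
$s|_w$ is $\cG_w$-measurable for every $w$. Thus a plan may look, free of charge, at the
entire future of the jobs in the groups it has entered, but at no other job.

A {\it prior} is a Borel probability measure $F$ on $\Theta$. Let
$\PF(d\theta,d\omega)=F(d\theta)P_\theta(d\omega)$, and define
\begin{equation}\label{Z}
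Z(F)=\inf\{\EF\,c(\theta,s):s\mbox{ is a plan that is feasible for $\theta$ almost surely
under }\PF\}.
\end{equation}
Feasibility is a Borel condition on $(\theta,s)$; see Section 4.2. No horizon appears in
(\ref{Z}), and there is only one decision per group. Clearly $Z(F)\ge\int z^*dF$, with
equality if $F$ is a point mass.

\begin{theorem}\label{lower}
{\rm(a)} If $\Theta$ is not viable at the root, there are a finite set $\Lambda$ and a
constant $c_0>0$ such that $\max_{\lambda\in\Lambda}R_N(\lambda)\ge c_0N$ for all strategies
and all $N\ge2$.

{\rm(b)} Every uniformly good strategy satisfies, for all $\theta$ and all priors $F$,
\[
\liminf_{N\to\infty}R_N(\theta)/\log N\ge z^*(\theta),\qquad\int\rho\,dF\ge Z(F).
\]
\end{theorem}

To compare (\ref{zstar}) with the bound of CFH, take the line without ties and assume the
second half of A2. Let $\theta\in\Theta_\ell$. As $\theta\in S_e(\theta,z)$, a feasible
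schedule ends with an optimal job, and we may put $z_a=\infty$ for all optimal jobs at no
cost. By Example 1, the conditions (\ref{feasible}) at the groups reduce to
\begin{equation}\label{cfh1}
\sum_{a\in A_1\cup\cdots\cup A_k}z_aI_a(\theta,\lambda)\ge1\qquad
\mbox{for }\lambda\in\Theta_k,\ k<\ell .
\end{equation}
The condition at the end adds the same inequality, with $k=\ell$, for those
$\lambda\in\Theta_\ell$ that agree with $\theta$ on its optimal jobs but have different
optimal jobs. These form the bad set of CFH. Hence $z^*$ is the value of their program in this
case.

The proof of Theorem 1 extracts a schedule from a strategy. Let $\sigma\le N$ be the first
time at which some job has been processed at least $N/U$ times. Let $e_N$ be the end
corresponding to that job in the current group, and put
\begin{equation}\label{sN}
s_N=\big(e_N,(T_\sigma(a)/\log N)_{a\in A_{<e_N}}\big).
\end{equation}
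Then $s_N$ is a plan, and $E_\theta c(\theta,s_N)\le R_N(\theta)/\log N$. The main tool is a
change of measure to all the members of an obstruction at once. The Appendix proves it and
deduces Theorem 1.

\begin{lemma}\label{com}
Let $\Lambda$ be the set of members of an obstruction at $w$. There is a constant $\beta$ such
that, for all strategies, all $N\ge2$, all $\theta$ and all real $x$,
\[
P_\theta\Big\{s_N\mbox{ passes through }w,\
\max_{\lambda\in\Lambda}\sum_{a\in A_{<w}}L_{a,T_\sigma(a)}(\theta,\lambda)\le x\Big\}
\le\frac{\beta e^x}{N}\sum_{\lambda\in\Lambda}R_N(\lambda).
\]
\end{lemma}

\section{Construction of optimal strategies}

\subsection{Outline of the construction}

Suppose from now on that $\Theta$ is viable at the root. Our strategy imitates a plan, using a
pilot sample of fixed size in place of the whole sample paths. It also carries a set $S$ that
contains $\theta$ with probability $1-O(1/N)$ and is viable at the current vertex. Before a
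planned move it must certify a new set that is viable at the next vertex. If the test fails,
it still has the old set, from which an optimal job can be reached at a cost of $O(\log N)$.
We first do this on a compact set where the gaps are bounded below, and then let that set grow
with $N$.

\subsection{The strategy on a compact set}

The sets
\[
K_m=\{\theta\in\Theta^{(m)}:\Delta_a(\theta)\notin(0,1/m)\mbox{ for all }a\}
\]
are compact and increase to $\Theta$. On $K_m$ the conditions $\Delta_a(\lambda)>0$ and
$\lambda\approx_a\lambda'$ are both closed. Therefore
\begin{equation}\label{closed}
\mbox{a limit of obstructions at $w$ with members in $K_m$ is an obstruction at $w$.}
\end{equation}
In particular, the pairs $(\theta,s)\in K_m\times\Sigma$ for which some obstruction in $K_m$,
at a vertex $w$ that $s$ passes through, has
$\max_{e'}\sum_{a\in A_{<w}}z_aI_a(\theta,\lambda_{e'})\le1-1/m$ form a compact set, by Lemma
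\ref{chain}(c). The union over $m$ is the set of infeasible pairs, which is therefore Borel.

Fix $K=K_m$ and let $\bar\Delta=\max_a\max_K\Delta_a$. All statistics below are functions of
initial segments of the paths $X_a$, and observations already taken are reused.

\begin{lemma}\label{safe}
Let $S\subset K$ be compact and viable at $w$.

{\rm(a)} $S$ has a compact neighborhood in $K$ that is viable at $w$.

{\rm(b)} There are a constant $C(w,S)$ and, for each $N$, a {\rm safe rule} with the following
properties. It starts at $w$, takes at most $C(w,S)\log N$ observations, in at most one run
per job, and then commits to a job. For every $\theta\in S$, the probability that this job is
not optimal is at most $C(w,S)/N$.
\end{lemma}

Let $y\in[0,\infty]^{A_{<w}}$. A {\it certificate for $(w,y)$} consists of
\begin{itemize}
\item a compact set $S\subset K$ that is viable at $w$, and a number $\delta>0$;
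\item finitely many sets $W_i\subset K$ that cover $K\setminus S$;
\item for each $i$ and $a\in A_{<w}$, a finite number $u_{ia}\in[0,y_a]$ and a bounded
function $h_{ia}$ that satisfies (\ref{evalue}) with $W=W_i$.
\end{itemize}
The certificate is {\it valid at $\theta$} if
\begin{equation}\label{valid}
\sum_au_{ia}\Pi_a^\theta h_{ia}>1+\delta\qquad\mbox{for all }i.
\end{equation}
It {\it passes} if
\begin{equation}\label{pass}
\sum_a\sum_{t=1}^{\lceil u_{ia}\log N\rceil}h_{ia}(X_{a,t-1},X_{at})\ge\log N\qquad
\mbox{for all }i.
\end{equation}

\begin{lemma}\label{cert}
{\rm(a)} Under any $\lambda\in K\setminus S$, a certificate passes with probability at most
$1/N$. The set of $\theta\in K$ at which it is valid is open in $K$, and the probability that
it passes tends to $1$ uniformly on that set.

{\rm(b)} Suppose that $(e,z)$ is feasible for $\theta\in K$ and passes through $w$. If
$\eta>0$ and $y_a\ge(1+\eta)z_a$ for all $a\in A_{<w}$, then some certificate for $(w,y)$ is
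valid at $\theta$.
\end{lemma}

A {\it move} from a group $v$ consists of a child $w$, allocations $y_a$ for $a\in A_v$, and a
certificate for $(w,y)$, where $y$ includes the earlier allocations. A {\it record} is a
sequence of consecutive moves starting at the root. It determines a current vertex and a
current set $S$, namely the set of its last certificate. For the empty record $S=K$.

A {\it pilot rule} consists of an integer $n_0$, a finite set of records with finite
allocations, which contains the initial segments of its members, and a decision at each of
these records whose current vertex is a group $v$. The decision is either a move to a longer
record of the set or the instruction to {\it exit}. It is a function of $\xi$ and the first
$n_0$ observations of the jobs in $A_{<v}\cup A_v$. A pilot rule defines the following
strategy, described at a group $v$ with current set $S$.

\medskip\noindent
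1. {\it Estimation.} Take $n_0$ observations from each job of $A_v$ and compute the decision.
If it is to exit, follow the safe rule for $(v,S)$.

\medskip\noindent
2. {\it Experimentation.} Otherwise bring the number of observations of each $a\in A_v$ up to
at least $\lceil y_a\log N\rceil$.

\medskip\noindent
3. {\it Testing.} If the certificate of the move fails, follow the safe rule for $(v,S)$. If
it passes, make the move.

\medskip\noindent
4. {\it Continuation.} If the new vertex is a group, return to step 1. If it is an end, commit
to its job. In all cases stop after $N$ periods.

\medskip\noindent
Each job is processed in at most three runs before the commitment, so there are at most $3U$
switches.

\subsection{Extension to the whole parameter space}

For horizon $N$ we use a random mixture of finitely many pilot rules on $K_m$, where $m$ tends
slowly to infinity with $N$. The choice is made in Section 6 and gives the main result.

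\begin{theorem}\label{main}
Assume {\rm C1--C3}. Uniformly good strategies exist if and only if $\Theta$ is viable at the
root. In that case the following hold.

{\rm(a)} For every prior $F$, some uniformly good strategy has $\int\rho\,dF=Z(F)$. In
particular, for every $\theta$, some uniformly good strategy has
$R_N(\theta)/\log N\to z^*(\theta)$.

{\rm(b)} A regular function $r:\Theta\to[0,\infty]$ is attainable if and only if
\begin{equation}\label{dual}
\int r\,dF\ge Z(F)\qquad\mbox{for every prior }F.
\end{equation}
An arbitrary function is attainable if and only if it majorizes a regular function that
satisfies {\rm(\ref{dual})}.

{\rm(c)} The strategies in {\rm(a)} and {\rm(b)} can be chosen to switch jobs at most $3U$
times, for every $N$ and every sample path.
\end{theorem}

Condition (\ref{dual}) simplifies in two cases. The first keeps one half of A2.

\begin{corollary}\label{ident}
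Suppose that the root group $v$ identifies the parameter, that is, $\theta\approx_v\lambda$
only if $\theta=\lambda$. Then $\Theta$ is viable at the root and $Z(F)=\int z^*dF$. Hence a
regular $r$ is attainable if and only if $r\ge z^*$. For every prior $F$, some uniformly good
strategy has $R_N(\theta)/\log N\to z^*(\theta)$ for $F$-almost every $\theta$.
\end{corollary}

Call a family of schedules $(s_\theta)_{\theta\in\Theta}$ {\it coherent} if each $s_\theta$ is
feasible for $\theta$, and $s_\theta|_w=s_\lambda|_w$ whenever $\theta\approx_a\lambda$ for
all $a\in A_{<w}$.

\begin{corollary}\label{finite}
Let $\Theta$ be finite and viable at the root. Suppose that $X_a$ has the same law under
$\theta$ and $\lambda$ whenever $\theta\approx_a\lambda$, as it does for independent
identically distributed observations. Then the finite attainable functions form the closed
convex hull of the finite vectors that majorize $(c(\theta,s_\theta))_{\theta\in\Theta}$ for
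some coherent family.
\end{corollary}

\noindent{\bf Remark 1.} By (c), a constant cost per switch adds only $O(1)$ to the regret.
Nothing is assumed about bad sets or about uniqueness of the optimal job.

\hd{Remark 2.} When optimal jobs can lie in different groups, $z^*$ may be smaller than the
bound stated by CFH, even under their assumptions. They impose (\ref{cfh1}) on every $\lambda$
whose {\it first} optimal job is in group $k$, although leaving group $k$ is harmless if
$\lambda$ has a later optimal job. For instance, take groups $\{a\}$ and $\{b,c\}$ with
independent normal rewards of unit variance, and mean vectors $\theta=(0,1,0)$, $(1,1,0)$,
$(2,1,0)$ and $(-2,1,2)$. Their program requires $z_a\ge2$ and has value $2$. But $z_a=1/2$,
$z_b=\infty$, $z_c=0$ is feasible, and $z^*(\theta)=1/2$.

\hd{Remark 3.} The results are asymptotic, and the construction uses compactness. We make no
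claim about the rate of convergence or about computation; see Example 4.

\section{Examples}

In all the examples the groups form a line, and the rewards are independent and normal with
unit variance. Thus $I_a(\theta,\lambda)=[\mu_a(\theta)-\mu_a(\lambda)]^2/2$.

\hd{Example 2: Exploration that no single alternative requires.} There are three groups of one
job each, $\Theta=[-1,1]$, and
\[
\mu_1=\theta-2,\qquad\mu_2=\theta^2,\qquad\mu_3=\theta^2+\theta-1/2 .
\]
Job 1 identifies $\theta$ but is never optimal. Job 2 is optimal for $\theta\le1/2$, and job 3
for $\theta\ge1/2$. The obstructions at group 2 are the pairs $\{\lambda,-\lambda\}$ with
$\lambda>1/2$.

Let $|\theta|<1/2$. A feasible schedule ends with job 2, and $z_2=\infty$ is free and meets
the condition at that end. The condition at group 2 is
\[
z_1\max\{(\theta-\lambda)^2,(\theta+\lambda)^2\}/2\ge1\qquad\mbox{for all }\lambda\in(1/2,1].
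\]
Hence
\[
z^*(\theta)=\frac{2(\theta^2-\theta+2)}{(|\theta|+1/2)^2},\qquad|\theta|<1/2 .
\]
The function equal to this on $(-1/2,1/2)$ and to $\infty$ elsewhere is regular, so it is
attainable by Corollary \ref{ident}. In particular $z^*(0)=16$, although the optimal job
distinguishes $0$ from every other parameter value. In each two-point submodel
$\{\theta,\lambda\}$ the least constant at $\theta$ is $0$. The reason for the difference is
that, should job 2 turn out to have a large mean, only job 1 could have told us whether to
stay or to go on.

\hd{Example 3: No strategy is best at every parameter value.} The groups are $\{a\}$ and
$\{b,c\}$, and the mean vectors are
\[
\theta_1=(0,2,0),\qquad\theta_2=(0,1,0),\qquad\lambda=(-4,1,2).
\]
Under $\theta_1$ and under $\lambda$ the optimal job identifies the parameter, so $z^*=0$
there. Under $\theta_2$ we must exclude $\lambda$, which requires $8z_a+2z_c\ge1$ and costs
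$z_a+z_c$. Thus $z^*(\theta_2)=1/8$. In a coherent family, however, $z_a$ has the same value
$x$ under $\theta_1$ and $\theta_2$. The least costs are then $2x$ and $x+(1-8x)^+/2$. By
Corollary \ref{finite}, a finite $r\ge0$ is attainable if and only if
\[
r(\theta_2)\ge\max\Big\{\frac18,\ \frac12-\frac32\,r(\theta_1)\Big\}.
\]
Each value of $z^*$ can be attained, but the function $z^*$ cannot.

\hd{Example 4: Vertex covers.} Take a graph whose edges are numbered $k=1,2,\ldots$. Group 1
has one job for each node of the graph, and groups 2 and 3 have one job each. Under $\theta$
the job of group 2 has mean $2$ and all the other means are $0$. For each edge $k$ and each
of its two nodes $u$ there is a parameter value $\lambda_{ku}$. Under it, job $u$ has mean
$2$, the other jobs of group 1 have mean $0$, and the job of group 2 has mean $k+2$. The job of
group 3 has mean $0$ for one node of the edge and $k+3$ for the other.

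By Example 1, $\Theta$ is viable at the root, and the obstructions at group 2 are the pairs
$\{\lambda_{ku},\lambda_{ku'}\}$. So $z^*(\theta)$ is the minimum of $2\sum_uz_u$ subject to
$2\max(z_u,z_{u'})\ge1$ for every edge $\{u,u'\}$. This is the size of a smallest vertex
cover. Computing $z^*$ is therefore NP-hard for finite $\Theta$ and three groups. For finite
$\Theta$ the program of CFH is an ordinary linear program, and here its value is $0$.

\section{Proof of optimality}

Let $\cC_m$ be the class of bounded upper semicontinuous functions $f\ge0$ on $K_m$ for which
some strategy with at most $3U$ switches satisfies
\begin{equation}\label{envelope}
\limsup_{N\to\infty}\,\sup_{\theta\in K_m}\,[R_N(\theta)/\log N-f(\theta)]\le0 .
\end{equation}
This class is convex, because we may choose between strategies at random. If $m'\ge m$, the
restriction to $K_m$ of a member of $\cC_{m'}$ belongs to $\cC_m$. We show in Section 6.1 that
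$\cC_m$ has members with nearly optimal integrals, and we deduce Theorem 2 in Section 6.2.

\subsection{Compact parameter sets}

\pf{Lemma \ref{safe}} If (a) failed, every closed $1/n$-neighborhood of $S$ in $K$ would
contain an obstruction. By (\ref{closed}), a subsequential limit would be an obstruction in
$S$.

We prove (b) by induction from the ends upward. At an end, commit to its job. At a group $v$,
let $d(\theta,\lambda)$ be the largest of the total variation distances
$\sup_H|\Pi_a^\theta(H)-\Pi_a^\lambda(H)|$ over $a\in A_v$, with $d=0$ if $A_v$ is empty. This
is a continuous pseudometric on $K$, which vanishes exactly when $\theta\approx_v\lambda$.
There is $\eta>0$ such that, for every $\theta\in S$, the compact set
\[
S_\theta=\{\lambda\in S:d(\theta,\lambda)\le\eta\}
\]
is viable at some child of $v$. Otherwise, for every $n$, a ball of radius $1/n$ would contain
an obstruction at each child. In the limit along a subsequence these would lie in one
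$\approx_v$ class, and would form an obstruction at $v$ in $S$.

We now use a minimum distance estimator, as in Yatracos (1985). Let
$\theta_1,\ldots,\theta_k$ be an $\eta/4$-net of $S$ for $d$. For each $a\in A_v$ and each pair
$i,j$, choose a set $H_{aij}$ at which the distance between $\Pi_a^{\theta_i}$ and
$\Pi_a^{\theta_j}$ is attained. Take $\lceil C\log N\rceil$ observations from each job of
$A_v$. Let $\hat\theta$ be a point of the net that minimizes the largest difference between
the stationary probabilities of these sets and their empirical frequencies.

If all the frequencies are within $\eta/8$ of their limits under $\theta\in S$, then a net
point $\theta_i$ with $d(\theta,\theta_i)\le\eta/4$ has largest difference at most $3\eta/8$.
Hence $d(\hat\theta,\theta_i)\le3\eta/4$ and $\theta\in S_{\hat\theta}$. For large $C$, Lemma
\ref{chain}(a) shows that this fails with probability $O(1/N)$, uniformly on $S$. Move to a
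child at which $S_{\hat\theta}$ is viable and follow the safe rule for that child and
$S_{\hat\theta}$. Only $k$ such rules can occur, so a union bound completes the induction.
$\Box$

\pf{Lemma \ref{cert}} (a) Let $\lambda\in W_i$. By (\ref{evalue}) and the independence of the
chains, the exponential of the $i$th sum in (\ref{pass}) has mean at most $1$ under
$P_\lambda$. Markov's inequality gives the first claim. The other two follow from Lemma
\ref{chain}(a), the uniformity coming from the margin $\delta$.

(b) The set $S_0=\{\lambda\in K:\sum_ay_aI_a(\theta,\lambda)\le1\}$ is compact by lower
semicontinuity. It is contained in $S_w(\theta,z)$ and so is viable at $w$. Let $S$ be a
compact viable neighborhood of $S_0$. If $\lambda\in K$ is not in the interior of $S$, there
are finite numbers $u_a\le y_a$ with $\sum_au_aI_a(\theta,\lambda)>1$. By Lemma \ref{chain}(c)
there are a neighborhood $W$ of $\lambda$ and functions $h_a$ satisfying (\ref{evalue}) with
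$\sum_au_a\Pi_a^\theta h_a>1$. Finitely many such neighborhoods cover the complement of the
interior of $S$, and then (\ref{valid}) holds for some $\delta>0$. $\Box$

\medskip
Consider a pilot rule. If we follow its decisions and omit the tests, we obtain an
{\it outcome} $o$. This is a record that either reaches an end or is followed by an exit. Its
cost is
\begin{equation}\label{co}
c_o(\theta)=\sum_a\Delta_a(\theta)y_a+\bar\Delta\,C(v,S)\,
{\bf 1}\{o\mbox{ exits at a group $v$ with current set }S\}.
\end{equation}
Let $C^*$ be $\bar\Delta$ times the sum of the largest total allocation and the largest
constant $C(v,S)$ among the records of the rule. Note that $C^*$ depends only on the set of
records. Put $f_o(\theta)=c_o(\theta)$ if all the certificates in $o$ are valid at $\theta$,
and $f_o(\theta)=C^*$ otherwise.

\begin{lemma}\label{pilot}
For every pilot rule, the function $f(\theta)=\sum_oP_\theta(o)f_o(\theta)$ belongs to
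$\cC_m$. In particular $\cC_m$ is not empty.
\end{lemma}

\noindent{\bf Proof.} The function $f_o$ is continuous and at most $C^*$ on an open set, and
equals $C^*$ elsewhere. So it is upper semicontinuous. The outcome depends on $\xi$ and
finitely many observations, so $P_\theta(o)$ is continuous by Scheff\'e's lemma. Thus $f$ is
bounded and upper semicontinuous.

We verify (\ref{envelope}) for the strategy of Section 4.2. All bounds are uniform in
$\theta\in K$. Consider the event that one of the finitely many certificates with
$\theta\notin S$ passes, or that one of the finitely many safe rules with $\theta\in S$ selects
a job that is not optimal. It has probability $O(1/N)$. Outside it every current set contains
$\theta$, and the strategy commits to an optimal job. So the regret after the commitment is
$O(1)$.

The loss before the commitment never exceeds $C^*\log N+O(1)$. If all the certificates in the
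outcome $o$ pass, the strategy follows $o$, and this loss is at most
$c_o(\theta)\log N+O(1)$. It is therefore at most $f_o(\theta)\log N+O(1)$ unless a certificate
that is valid at $\theta$ fails. By Lemma \ref{cert}(a), the probability of that tends to $0$.
This proves (\ref{envelope}). Finally, since $K$ is viable at the root, exiting at once is a
pilot rule. $\Box$

\begin{lemma}\label{approx}
If $Z(F)<\infty$ and $\varepsilon>0$, there is $f\in\cC_m$ with
$\int_{K_m}f\,dF\le Z(F)+5\varepsilon$.
\end{lemma}

\noindent{\bf Proof.} Take an almost surely feasible plan with expected cost at most
$Z(F)+\varepsilon$. In this proof probabilities and expectations refer to $\PF$ restricted to
$\{\theta\in K\}$. We turn the plan into a pilot rule in four steps.

{\it Rounding.} Replace each finite $z_a$ by the least multiple $y_a$ of $\eta$ that is at
least $(1+\eta)z_a$, and put $y_a=\infty$ if $z_a=\infty$. The result is a plan with countably
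many values. For small $\eta$ the expected cost increases by at most $\varepsilon$, because
the gaps are bounded on $K$.

{\it Choosing certificates.} Certificates are valid on open subsets of the separable space
$K$. So for each of the countably many pairs $(w,y)$ there is a countable list of certificates
such that, wherever some certificate for $(w,y)$ is valid, one on the list is valid. When the
plan moves to $w$ with allocations $y$, attach the first certificate on the list for which
(\ref{valid}) holds with each $\Pi_a^\theta h_{ia}$ replaced by the upper limit of the
corresponding averages along $X_a$. This choice is $\cG_w$-measurable. By Lemmas
\ref{chain}(a) and \ref{cert}(b), it almost surely exists and is valid at $\theta$. If it does
not exist, exit. The plan now produces a record from a countable collection.

{\it Pruning.} Enumerate the records whose current vertex is a group, and let $(v_j,S_j)$ be
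the current group and set of the $j$th. At this record retain finitely many moves, so that the
probability of reaching it and then making any other move is at most
\[
\varepsilon2^{-j}/[1+\bar\Delta\,C(v_j,S_j)].
\]
Replace the other moves by an exit. With costs as in (\ref{co}), the expected cost increases
by at most $\varepsilon$. The tree has finite depth, so only finitely many records can now be
reached. Replace each infinite allocation in them by a number larger than all their finite
allocations and all the numbers $u_{ia}$ in their certificates. This does not increase the
cost and does not affect the certificates. The set of records, and hence $C^*$, is now fixed.
The outcome $o$ satisfies $f_o(\theta)=c_o(\theta)$ almost surely, and its expected cost is at
most $Z(F)+3\varepsilon$.

{\it Shortening the sample paths.} At each of these records, with current group $v$, the
decision takes finitely many values. It is measurable with respect to $\xi$ and the paths
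$X_a$, $a\in A_{<v}\cup A_v$; we define it to be an exit when the record is not reached. It
therefore agrees, outside an event of arbitrarily small probability, with a function of $\xi$
and the first $n_0$ observations of those paths, if $n_0$ is large. Choose $n_0$ so that the
probability of any disagreement is at most $\varepsilon/(1+C^*)$. We obtain a pilot rule. As
$0\le f_o\le C^*$, the function in Lemma \ref{pilot} has integral at most
$Z(F)+4\varepsilon$. $\Box$

\subsection{Proof of Theorem 2}

Necessity of viability, and all the lower bounds, follow from Theorem 1. Suppose that $\Theta$
is viable at the root. We first show that, for any sequence $f_m\in\cC_m$, there is a
uniformly good strategy with at most $3U$ switches such that
\begin{equation}\label{diag}
\rho(\theta)\le\limsup_{m\to\infty}f_m(\theta)\qquad\mbox{for all }\theta .
\end{equation}
Choose $N_1<N_2<\cdots$ so that, for $N\ge N_m$, we have $\sup f_m\le\log N$ and the strategy
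for $f_m$ has $R_N\le(f_m+1/m)\log N$ on $K_m$. Use that strategy when $N_m\le N<N_{m+1}$.
Each $\theta$ lies in $K_m$ for all large $m$, so $R_N(\theta)=O(\log^2N)$ and (\ref{diag})
holds. Since no $\cC_m$ is empty, uniformly good strategies exist. All the strategies below
are obtained in this way, which gives (c).

\medskip
(a) We may assume that $Z(F)<\infty$. By Lemma \ref{approx}, choose $f_m\in\cC_m$ with
$\int_{K_m}f_m\,dF\le Z(F)+1/m$, and extend $f_m$ by zero. The theorem of Koml\'os (1967)
states that a sequence bounded in $L^1$ has a subsequence whose Ces\`aro means converge almost
everywhere to an integrable limit. Let $(f_{m_k})$ be such a subsequence and $f$ the limit. By
Fatou's lemma $\int f\,dF\le Z(F)$. The functions $g_n=n^{-1}\sum_{k=n+1}^{2n}f_{m_k}$ also
tend to $f$ almost everywhere, and the restriction of $g_n$ to $K_n$ belongs to $\cC_n$. Now
apply (\ref{diag}) to $(g_n)$. The last assertion of (a) is the case of a point mass.

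\medskip
(b) If $r$ is attainable, it majorizes a regret function, which is regular and satisfies
(\ref{dual}). It remains to attain a regular $r$ that satisfies (\ref{dual}).

Enumerate the positive rationals as $q_1,q_2,\ldots$. Write $\{r<q_i\}$ as the union of closed
sets $E_{i1}\subset E_{i2}\subset\cdots$, and put
\[
r_m(\theta)=\min\{q_i:i\le m,\ \theta\in E_{im}\},\qquad\min\emptyset=\infty .
\]
Then $r_m$ is lower semicontinuous, takes finitely many values, and decreases to $r$. The set
$H_m=K_m\cap\{r_m<\infty\}$ is compact. We claim that some $f_m\in\cC_m$ satisfies
$f_m\le r_m+1/m$ on $H_m$.

This is trivial if $H_m$ is empty. Otherwise, for every prior $F$ on $H_m$ we have
$Z(F)\le\int r_m\,dF<\infty$, so Lemma \ref{approx} gives $f\in\cC_m$ with
$\int(f-r_m)\,dF<1/m$. For fixed $f$ this inequality defines a weakly open set of priors,
because $f-r_m$ is bounded and upper semicontinuous on $H_m$. The priors on $H_m$ form a weakly
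compact set, so finitely many functions $f^{(1)},\ldots,f^{(k)}$ serve for all of them. Thus
the convex set of vectors
\[
\Big(\int(f^{(i)}-r_m)\,dF\Big)_{i\le k},\qquad F\mbox{ a prior on }H_m,
\]
is disjoint from $[1/m,\infty)^k$. A separating hyperplane gives weights $\alpha_i\ge0$ with
sum $1$ such that $\int(\sum_i\alpha_if^{(i)}-r_m)\,dF\le1/m$ for all these priors. Taking
point masses proves the claim.

If $r(\theta)<\infty$, then $\theta\in H_m$ for all large $m$. Hence (\ref{diag}) gives
$\rho\le r$. $\Box$

\subsection{Proofs of the corollaries}

\pf{Corollary \ref{ident}} The classes at the root are single points. A single point is viable
at every vertex above an end whose job is optimal for it, so $\Theta$ is viable at the root.

In (\ref{zstar}) it is enough to use the countably many schedules whose coordinates are
rational or infinite. Hence $z^*$ is Borel, and there is a Borel choice of a schedule
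$s(\theta)$ that is feasible and costs at most $z^*(\theta)+\varepsilon$ wherever
$z^*(\theta)<\infty$. Any two points of $\Theta^{(m)}$ are separated by the stationary mean of
a bounded function of a root job, and the same function separates all nearby pairs. So
countably many such means separate all points of $\Theta$. They define an injection that is
continuous on each $\Theta^{(m)}$ and therefore has a Borel inverse. By Lemma \ref{chain}(a),
a measurable function $\hat\theta$ of the paths of the root jobs equals $\theta$ almost
surely. Then $s(\hat\theta)$ is a plan, which shows that $Z(F)=\int z^*dF$.

The criterion $r\ge z^*$ now follows from Theorem 2(b). For the last assertion we may suppose
that $F\{z^*<\infty\}>0$. Apply Theorem 2(a) to the prior proportional to $(1+z^*)^{-1}dF$,
and use the pointwise bound in Theorem 1(b). $\Box$

\pf{Corollary \ref{finite}} The $\approx_a$ class of $\theta$ can be read from $X_a$ almost
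surely. Going down the tree, a coherent family therefore defines a plan that equals $s_\theta$
almost surely under each $P_\theta$. So every vector in the closed convex hull satisfies
(\ref{dual}) and is attainable.

Conversely, let $F$ have full support and let $s$ be an almost surely feasible plan. Generate
$\xi$ and, independently, one path for each job $a$ and each $\approx_a$ class, with the law
common to that class. Let $\omega^\theta$ consist of $\xi$ and the paths belonging to the
classes of $\theta$. It has law $P_\theta$, and $(s(\omega^\theta))_\theta$ is almost surely a
coherent family. Some realization has $F$-average cost at most $\EF c(\theta,s)$. Hence $Z(F)$
is the infimum of $\int c(\theta,s_\theta)\,dF$ over coherent families. It is finite by Lemma
\ref{pilot}, (\ref{diag}) with a fixed $K_m=\Theta$, and Theorem 1, so the hull is not empty.
A finite $r\ge0$ outside the hull is strictly separated from it by nonnegative weights, and by
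a small perturbation these can be taken positive. Then $r$ violates (\ref{dual}). $\Box$

\section{Appendix}

\subsection{Proof of Lemma \ref{chain}}

We drop the index $a$ and use the splitting technique of Nummelin (1978).

(a) Let $R=P^\theta-\alpha{\bf 1}_G\otimes\varphi$, which is a nonnegative kernel, and let
$\tilde V=V+b/\alpha$. By C2,
\[
R\tilde V\le(1-\bar b)V+b/\alpha\le\gamma\tilde V,\qquad
\gamma=1-\frac{\bar b}{1+b/\alpha}<1 .
\]
The drift inequality and $V\ge1$ show that $G$ is not empty. For $x\in G$ we have
$\alpha\varphi(V)\le P^\theta V(x)$, so $\varphi(V)<\infty$.

Generate the chain by drawing the next state from $\varphi$ with probability
$\alpha{\bf 1}_G(x)$, and from the normalized $R(x,\cdot)$ otherwise. Let
$\kappa_1<\kappa_2<\cdots$ be the times of the draws from $\varphi$. From a starting point
$x$, the probability that $\kappa_1>n$ is $R^n1(x)\le\gamma^n\tilde V(x)$. Hence $\kappa_1$
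and the lengths of the blocks $[\kappa_i,\kappa_{i+1})$ have exponential tails, uniformly on
$K$. The blocks are independent and identically distributed, and their normalized expected
occupation measure
\[
\pi^\theta=\sum_{k\ge0}\varphi R^k\Big/\sum_{k\ge0}\varphi R^k1
\]
is stationary. By Scheff\'e's lemma and dominated convergence, each $\varphi R^k$ is
continuous in $\theta$ in total variation. The series converges uniformly, so $\pi^\theta$ and
$\Pi^\theta$ are continuous.

For bounded $h$, put $g(x)=\int h(x,y)P^\theta(x,dy)$. The sums of
$h(X_{t-1},X_t)-g(X_{t-1})$ form a martingale with bounded increments, to which Azuma's
inequality applies. The sum of $g(X_t)-\pi^\theta g$ over $t<n$ is a sum of at most $n$
centered block sums, up to an error of at most $2\sup|h|$ times the sum of $\kappa_1$ and the
largest of the first $n$ block lengths. Chernoff's bound and Doob's maximal inequality give
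the uniform exponential estimate.

The estimate also holds from any fixed starting point, so $\pi^\theta$ is the only stationary
law and the stationary chain is ergodic. Since $\varphi$ is at most a constant times
$\pi^\theta$, the law of the path from time $\kappa_1$ on is absolutely continuous with
respect to the stationary one. Birkhoff's theorem then gives the strong law for integrable
$h$.

\medskip
(b) We have $I(\theta,\lambda)=0$ if and only if $P^\theta(x,\cdot)=P^\lambda(x,\cdot)$ for
$\pi^\theta$-almost every $x$. By uniqueness of the stationary law, this is equivalent to
$\Pi^\theta=\Pi^\lambda$. The increments of $L_n$ then vanish almost surely for the stationary
chain, and hence after time $\kappa_1$. The earlier ones are finite by C3. So $L_n$ has a
finite limit almost surely under both parameter values, which implies mutual absolute
continuity.

\medskip
(c) Let $g$ be $\log[p(x,y;\theta)/p(x,y;\lambda)]$ truncated to $[-M,M]$. Then
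$\Pi^\theta g\to I(\theta,\lambda)$ as $M\to\infty$. The function
\[
\psi(x,\lambda')=\log\int e^{g(x,y)}P^{\lambda'}(x,dy)
\]
is bounded, is continuous in $\lambda'$, and satisfies
$\psi(x,\lambda)\le\log(1+e^{-M})\le e^{-M}$. Put
$h(x,y)=g(x,y)-\sup_{\lambda'\in W}\psi(x,\lambda')$, which is measurable because $W$ is
separable. It satisfies (\ref{evalue}). As $W$ shrinks to $\lambda$, dominated convergence
shows that $\Pi^\theta h$ tends to a limit of at least $\Pi^\theta g-e^{-M}$. This proves the
first assertion.

By (\ref{evalue}) and Jensen's inequality, $I(\theta',\lambda')\ge\Pi^{\theta'}h$ for all
$\theta'$ and all $\lambda'\in W$. The right side is continuous in $\theta'$ on $K$, so $I$ is
lower semicontinuous. $\Box$

\subsection{Proof of Lemma \ref{com}}

Let $\cE_\lambda$ be the event that the job of $e_N$ is not optimal under $\lambda$. On this
event a job with a positive gap is processed at least $N/U$ times. So there is a constant
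$\beta_1$ with
\begin{equation}\label{err}
P_\lambda(\cE_\lambda)\le\beta_1R_N(\lambda)/N,\qquad\lambda\in\Lambda .
\end{equation}
Write $\omega=(\omega',\omega'')$, where $\omega'$ consists of $\xi$ and the paths of the jobs
in $A_{<w}$. Whether $s_N$ passes through $w$ is determined by $\omega'$. Let
$q_\lambda(\omega')$ be the probability of $\cE_\lambda$ when $\omega'$ is fixed and $\omega''$
is drawn under $\lambda$. We claim that there is $\beta_2>0$, depending only on the
obstruction, such that
\begin{equation}\label{couple}
\sum_{\lambda\in\Lambda}q_\lambda(\omega')\ge\beta_2\qquad
\mbox{whenever $s_N$ passes through }w .
\end{equation}

Let $a\notin A_{<w}$, and let $H$ be a $\approx_a$ class of $\Lambda$. By Lemma
\ref{chain}(b), the finitely many laws of $X_a$ under the members of $H$ are mutually
absolutely continuous. They therefore all dominate a positive multiple of one probability
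measure. Draw a path $Y_{aH}$ from that measure, independently for all $a$ and $H$. Let
$Y^\lambda$ consist of the paths $Y_{aH}$ with $\lambda\in H$. For some $\beta_2>0$ and all
$\lambda\in\Lambda$, the law of $\omega''$ under $\lambda$ dominates $\beta_2$ times the law of
$Y^\lambda$.

Now run the strategy on each of the data sets $(\omega',Y^{\lambda_e})$, where $(\lambda_e)$ is
the obstruction. All these runs reach $w$. Suppose that $v$ is a group at or below $w$, and
that all the runs indexed by ends below $v$ reach $v$. By property (ii) of an obstruction they
have the same paths for the jobs in $A_{<v}\cup A_v$. They therefore pass to the same child of
$v$. Repeating this argument, we arrive at an end $e$ such that the run on
$(\omega',Y^{\lambda_e})$ has $e_N=e$. By property (i), this run lies in $\cE_{\lambda_e}$. So
$(\omega',Y^\lambda)\in\cE_\lambda$ for at least one $\lambda\in\Lambda$, whatever the paths
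$Y_{aH}$ are. Taking expectations proves (\ref{couple}).

Let $E$ be the event in the lemma. For a vector ${\bf n}=(n_a)_{a\in A_{<w}}$, let $E_{\bf n}$
be the part of $E$ on which $T_\sigma(a)=n_a$ for all $a\in A_{<w}$. These jobs are not
processed between the arrival at $w$ and time $\sigma$. Hence $q_\lambda{\bf 1}_{E_{\bf n}}$
is a function of $\xi$ and the $X_{at}$ with $a\in A_{<w}$ and $t\le n_a$. Changing the measure
on these observations gives
\[
P_\lambda(\cE_\lambda)\ge\sum_{\bf n}E_\lambda[q_\lambda{\bf 1}_{E_{\bf n}}]
=\sum_{\bf n}E_\theta\Big[e^{-\sum_aL_{an_a}(\theta,\lambda)}q_\lambda{\bf 1}_{E_{\bf n}}\Big]
\ge e^{-x}E_\theta[q_\lambda{\bf 1}_E].
\]
Sum over $\lambda$ and use (\ref{err}) and (\ref{couple}). The lemma follows with
$\beta=\beta_1/\beta_2$. $\Box$

\subsection{Proof of Theorem 1}

For (a), apply Lemma \ref{com} at the root with $x=0$. The event then has probability $1$.

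For (b), fix a uniformly good strategy. We first show that every schedule $s=(e,z)$ that is
infeasible for $\theta$ has an open neighborhood $O$ in $\Sigma$ with
\begin{equation}\label{avoid}
P_\theta\{s_N\in O\}\to0 .
\end{equation}
There are a vertex $w$ on the path to $e$, an obstruction at $w$ with set of members $\Lambda$,
and $\eta>0$, such that $\sum_{a\in A_{<w}}z_aI_a(\theta,\lambda)\le1-3\eta$ on $\Lambda$. For
each finite $z_a$ choose a finite $z_a'>z_a$, so close to $z_a$ that these sums remain at most
$1-2\eta$. Let $O$ consist of the schedules $(e,z'')$ with $z''_a<z'_a$ whenever $z_a<\infty$.

Let $a\in A_{<w}$ and $\lambda\in\Lambda$. If $z_a<\infty$, the strong law gives
\[
\max_{n\le z_a'\log N}L_{an}(\theta,\lambda)/\log N\to z_a'I_a(\theta,\lambda)
\]
almost surely under $P_\theta$. If $z_a=\infty$, then $I_a(\theta,\lambda)=0$, and
$\sup_nL_{an}(\theta,\lambda)<\infty$ almost surely by Lemma \ref{chain}(b). So, outside an
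event whose probability tends to $0$, the event $\{s_N\in O\}$ is contained in the event of
Lemma \ref{com} with $x=(1-\eta)\log N$. The latter has probability at most
$\beta N^{-\eta}\sum_\Lambda R_N(\lambda)$, which tends to $0$. This proves (\ref{avoid}).

Let $m_N^\theta$ be the law of $s_N$ under $P_\theta$. Suppose that $m^\theta$ is a weak limit,
as $n\to\infty$, of convex combinations of the $m_N^\theta$ with $N\ge n$. By (\ref{avoid})
and the portmanteau theorem, $m^\theta(O)=0$ for each of the sets $O$ above. Countably many of
them cover the infeasible schedules. Hence
\begin{equation}\label{conc}
m^\theta\mbox{ is concentrated on the schedules feasible for }\theta .
\end{equation}
The function $c(\theta,\cdot)$ is nonnegative and lower semicontinuous, and
$\int c(\theta,s)\,dm_N^\theta\le R_N(\theta)/\log N$. Therefore
\begin{equation}\label{cost}
\int c(\theta,s)\,m^\theta(ds)\le\rho(\theta).
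\end{equation}
Now take a subsequence along which $R_N(\theta)/\log N$ tends to its lower limit and
$m_N^\theta$ converges. The same argument gives (\ref{cost}) with the lower limit on the
right. With (\ref{conc}), this proves the first inequality of (b).

For the second, fix $F$ and let $P$ be the law of $\omega$ under $\PF$. Let $(\psi_k)$ be dense
in the unit ball of $C(\Sigma)$. The random sequences $(2^{-k}\psi_k(s_N))_k$ are bounded in
the Hilbert space $L^2(P;\ell^2)$. By weak compactness and Mazur's lemma, some finite convex
combinations of those with $N\ge n$ converge in norm as $n\to\infty$, and almost surely along
a subsequence. The corresponding convex combinations $M_n(\omega)$ of the point masses at
$s_N(\omega)$ then converge weakly, for $P$-almost every $\omega$, to a probability measure
$M(\omega)$ on $\Sigma$. For $F$-almost every $\theta$ the convergence holds almost surely
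under $P_\theta$. For those $\theta$, the measure $m^\theta=E_\theta M$ satisfies (\ref{conc})
and (\ref{cost}).

It remains to realize $M$ by a plan. The map $s\mapsto s|_w$ is continuous and each $s_N$ is a
plan. So the image of $M$ under this map is almost surely equal to a $\cG_w$-measurable random
measure. Draw $s$ from $M(\omega)$. For a group $v$, let $Y_v$ be the list of the $s|_w$ over
the children $w$ of $v$, and let $\cG$ be the $\sigma$-field $\cG_w$ common to these children.
At most one entry of $Y_v$ differs from $\partial$, so the conditional law of $Y_v$ given
$\omega$ is determined by the images just mentioned. It is therefore $\cG$-measurable. Since
$s|_v$ is a function of $Y_v$, the conditional law of $Y_v$ given $\omega$ and $s|_v$ depends
only on $\cG$ and $s|_v$.

Going down from the root, generate each step from this conditional law, using a fresh uniform
variable; these variables and $\xi$ can be encoded in a single one. The result is a plan whose
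conditional law given $\theta$ and $\omega$ is $M(\omega)$. It is almost surely feasible by
(\ref{conc}), and its expected cost is at most $\int\rho\,dF$ by (\ref{cost}). Hence
$Z(F)\le\int\rho\,dF$. $\Box$

\end{document}
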